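\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The optimal complexity of nonlinear Monte Carlo methods for iterated nested expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Jentzen, and Kruse showed that $K$ nested expectations can be approximated to accuracy $\varepsilon$ from $O(\varepsilon^{-2-\delta})$ sample paths, for every $\delta>0$ and uniformly in $K$ and in the dimension. They assume that the nonlinearities differ from the identity by maps whose Lipschitz constants have a bounded sum. We prove that the complexity of this problem is $\varepsilon^{-2}\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$. The upper bound is attained by a multilevel Picard scheme with random levels. The lower bound holds for all adaptive randomized algorithms, already in dimension one, so the Monte Carlo rate $\varepsilon^{-2}$ cannot be reached even up to logarithmic factors. Both bounds follow from a two-sided estimate which is valid for every $K$ and all Lipschitz constants. For fixed $K$ this estimate gives the exact order $\varepsilon^{-2}\log^{2K-2}(1/\varepsilon)$, which shows that a recent upper bound of \c{S}en, Hu, and Kuhn is optimal.
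\end{abstract}

\tableofcontents

\section{Introduction}

Dynamic programming, multi-period risk measurement, and time discretizations of backward stochastic differential equations and semilinear parabolic partial differential equations (PDEs) all lead to recursions of the form
\begin{equation}\label{eq:intro}
v_0=g,\qquad v_k(x)=\E\big[f_{k-1}\big(X^{k,x}_{k-1},v_{k-1}(X^{k,x}_{k-1})\big)\big],\quad k=1,\dots,K.
\end{equation}
Here $X^{k,x}_{k-1}$ is one step of a Markov chain started at $x\in\R^d$, and the task is to compute one value $v_K(\xi)$ with root mean square error $\varepsilon$. If every expectation is replaced by a sample mean, then the exponent of $1/\varepsilon$ in the cost grows with $K$ (see \cite{Rainforth}).

Multilevel Monte Carlo methods \cite{Giles08,Heinrich} avoid this growth (see \cite{Giles18} for $K=2$). For fixed $K$, Syed and Wang \cite{SW} obtained the cost $O(\varepsilon^{-2})$ for smooth nonlinearities. For Lipschitz nonlinearities they obtained $O(\varepsilon^{-2-\delta})$ for the mean absolute error, and Sun, Wang, and Blanchet \cite{SWB} gave derandomized and quantum versions. \c{S}en, Hu, and Kuhn \cite{SHK} proved the bound $O(\varepsilon^{-2}\log^{2K-2}(1/\varepsilon))$ for the root mean square error in the Lipschitz case. None of these bounds is uniform in $K$.

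A uniform bound is due to Beck, Jentzen, and Kruse \cite[Theorem~4.1]{BJK}, who adapted the multilevel Picard (MLP) schemes for PDEs of \cite{EHJK,HJKNW}. They assume that $a\mapsto f_k(x,a)-a$ is $L_k$-Lipschitz, under a condition which implies $L_0+\dots+L_{K-1}\le c$. They prove that $O(\varepsilon^{-2-\delta})$ paths suffice for every $\delta>0$. More precisely, their estimates give $\varepsilon^{-2}\exp(O(\log(1/\varepsilon)/\log\log(1/\varepsilon)))$ paths. The only earlier lower bound that we know of, for fixed $K$ or uniformly in $K$, is the bound of order $\varepsilon^{-2}$ for a single expectation.

This article gives matching upper and lower bounds in both regimes. Let $\comp(L,\varepsilon)$ be the worst case expected number of evaluations of $g$ which the best randomized algorithm needs for problems with the constants $L=(L_0,\dots,L_{K-1})$ and with data of size at most one. Setting~\ref{set:problem} and Definition~\ref{def:comp} make this precise. The following theorem is the case of our main result, Theorem~\ref{thm:main}, which concerns the problem class of \cite{BJK}.

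\begin{theorem}\label{thm:intro}
Let $c\in(0,\infty)$, $\varepsilon\in(0,\frac1{12}]$, $r=e^c/\varepsilon$, and let
\[
\comp^*(c,\varepsilon)=\sup\big\{\comp(L,\varepsilon)\colon K\in\N,\ L\in[0,\infty)^K,\ L_0+\dots+L_{K-1}\le c\big\}.
\]
Then
\[
2^{-17}\,r^2\exp\big(2^{-16}\sqrt{c\log r}\,\big)\le\comp^*(c,\varepsilon)\le 33\,r^2\exp\big(160\sqrt{c\log r}\,\big).
\]
The upper bound is attained by the MLP scheme in Setting~\ref{set:scheme}. The lower bound holds already for problems with $d=1$ and $L_0=\dots=L_{K-1}=c/K$.
\end{theorem}

For each evaluation of $g$ our scheme simulates one path, draws one random index, and evaluates the functions $f_k$ at most $K+2$ times. Its total cost is therefore of the order of the stated bound times the cost of a path, which is $\gamma K^\alpha d^p$ in the notation of \cite{BJK}. At the price of a factor of order $\log r$, the cost bound holds surely and not only in expectation.

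In the lower bound the algorithm knows the chain and the nonlinearities, may evaluate $g$ anywhere, and pays for nothing else. The hard problems satisfy all hypotheses of \cite[Theorem~4.1]{BJK}. Hence no algorithm achieves that theorem with $\delta=0$, or with $\varepsilon^{-\delta}$ replaced by a power of $\log(1/\varepsilon)$, uniformly over its problem class.

Theorem~\ref{thm:main} makes no assumption on the size of the constants $L_k$. It shows that the bound of \cite{SHK} is optimal for each fixed $K$. It also shows that the complexity is polynomial in $K$ and $1/\varepsilon$ exactly when $\prod_k(1+L_k)$ grows at most polynomially in $K$ (Corollary~\ref{cor:regimes}).

We do not determine the best constant in the exponent, and our numerical constants are far from optimal. The lower bounds concern the whole problem class, and subclasses may be easier. For Brownian dynamics we prove that the rate $\varepsilon^{-2}$ is impossible on general time grids (Corollary~\ref{cor:heat}), but we leave this question open for equidistant grids.

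Section~\ref{sec:upper} introduces and analyzes the scheme. Section~\ref{sec:lower} constructs the hard problems. Section~\ref{sec:complexity} combines the two parts and applies them to semilinear heat equations.

\section{Randomized MLP approximations for iterated nested expectations}\label{sec:upper}

We fix the problem in Subsection~\ref{sub:problem}, define the scheme in Subsection~\ref{sub:scheme}, and prove the upper bound, Proposition~\ref{prop:upper}, in Subsection~\ref{sub:error}. The representation \eqref{eq:rep} and the use of a random time index are taken from \cite{BJK}. Random levels appear in \cite{RG} and, for nested expectations, in \cite{SHK,SWB,SW}. Our gain comes from the joint distribution of the time index and the level, and from sample sizes which depend on both.

\subsection{Nested expectations and their complexity}\label{sub:problem}

\begin{setting}\label{set:problem}
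Let $d,K\in\N$, $\xi\in\R^d$, $L=(L_0,\dots,L_{K-1})\in[0,\infty)^K$, and let $W_0,\dots,W_{K-1}$ be independent $\R^d$-valued random variables. Let $g\colon\R^d\to\R$, $f_k\colon\R^d\times\R\to\R$, and $\phi_k\colon\R^d\times\R^d\to\R^d$, $0\le k<K$, be measurable. Assume that $h_k(x,a)=f_k(x,a)-a$ is $L_k$-Lipschitz in $a$ for every $x$. For $0\le k\le K$ let
\[
X^{k,x}_k=x,\qquad X^{k,x}_l=\phi_l(X^{k,x}_{l+1},W_l),\quad 0\le l<k.
\]
Assume that all $g(X^{k,x}_0)$ and $f_l(X^{k,x}_l,0)$, $l<k$, are square integrable and that
\begin{equation}\label{eq:norm}
\|g(X^{K,\xi}_0)\|_{L^2}+\sum_{l=0}^{K-1}\|f_l(X^{K,\xi}_l,0)\|_{L^2}\le1.
\end{equation}
Let $v_0,\dots,v_K$ be given by \eqref{eq:intro}.
\end{setting}

The functions $v_k$ are well defined and measurable, and all $v_l(X^{k,x}_l)$ are square integrable \cite[Lemma~3.2]{BJK}. A bound $\kappa$ in place of $1$ in \eqref{eq:norm} is handled by passing to $g/\kappa$, $f_k(x,\kappa a)/\kappa$, and $\varepsilon/\kappa$.

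\begin{definition}\label{def:comp}
An algorithm evaluates $g$ at successive points, stops, and returns a real number. The points, the decision to stop, and the output may depend measurably on the values seen so far and on a random seed. We let $\comp(L,\varepsilon)$ be the infimum of all $C$ with the following property. For every choice of the data other than $g$ in Setting~\ref{set:problem}, with the given $L$, there is an algorithm which for every admissible $g$ approximates $v_K(\xi)$ with root mean square error at most $\varepsilon$ and uses at most $C$ evaluations in expectation.
\end{definition}

Throughout we write $P_k=\prod_{l=0}^{k-1}(1+L_l)$, $P=P_K$, $\lambda_k=L_k/(1+L_k)$, and
\begin{equation}\label{eq:Psi}
\Psi_L(z)=\inf_{t>0}\ e^{z/t}\prod_{k=1}^{K-1}(1+t\lambda_k),\qquad z>0.
\end{equation}
The function $\Psi_L$ is nondecreasing. The inequalities $1+x\le e^x$ and $x/(1+x)\le\log(1+x)$ give
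\begin{equation}\label{eq:Psibound}
1\le\Psi_L(z)\le\exp\Big(2\sqrt{z\textstyle\sum_{k=1}^{K-1}\lambda_k}\,\Big),\qquad \sum_{k=1}^{K-1}\lambda_k\le\log P.
\end{equation}

\subsection{Randomized MLP approximation schemes}\label{sub:scheme}

Write $X_l=X^{k,x}_l$. By the Markov property, $\E[v_{l+1}(X_{l+1})-v_l(X_l)]=\E[h_l(X_l,v_l(X_l))]$. Summing over $l$ gives, for $1\le k\le K$,
\begin{equation}\label{eq:rep}
v_k(x)=\E\big[f_0(X_0,g(X_0))\big]+\sum_{l=1}^{k-1}\E\big[h_l(X_l,v_l(X_l))\big].
\end{equation}

\begin{setting}\label{set:scheme}
Assume Setting~\ref{set:problem} and let $s\ge1$. For $1\le k\le K$, $n\in\N_0$, $1\le l<k$, and $j\in\N$ let
\begin{gather*}
Q_k=(1+L_0)\prod_{i=1}^{k-1}(1+2L_i),\qquad D_k=(1+L_0)\prod_{i=1}^{k-1}(1+40sL_i),\\
A_{k,n}=\Big(1+\frac1s\Big)^{n}\frac{D_k}{Q_k},\qquad M_{k,n}=\lceil4^{n+1}A_{k,n}\rceil,\qquad
\mathfrak p_k(l,j)=\frac{L_lQ_l}{4^jA_{l,j}Q_k}.
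\end{gather*}
Let $V_{k,0}=0$. For $n\ge1$ let the random field $V_{k,n}$ be the mean of $M_{k,n}$ independent copies of
\begin{multline}\label{eq:scheme}
Z_{k,n}(x)=f_0(X_0,g(X_0))+\sum_{l=1}^{k-1}f_l(X_l,0)\\
+\sum_{\substack{1\le l<k\\ L_l>0}}\ \sum_{j=1}^n\frac{\mathbf 1_{\{\mathcal R=(l,j)\}}}{\mathfrak p_k(l,j)}\Big[h_l\big(X_l,V'_{l,j}(X_l)\big)-h_l\big(X_l,V''_{l,j-1}(X_l)\big)\Big].
\end{multline}
Here $X_l=X^{k,x}_l$. The index $\mathcal R$ equals $(l,j)$ with probability $\mathfrak p_k(l,j)$ for $1\le l<k$, $1\le j\le n$, and equals $0$ otherwise. The fields $V'$ and $V''$ are copies of the fields $V$ with the same indices, and $X$, $\mathcal R$, $V'$, $V''$ are independent.
\end{setting}

The recursion is in $k$, and all fields are jointly measurable by induction. At most one term of the double sum has to be computed. We have $A_{k,n}\ge1$ and, by telescoping,
\begin{equation}\label{eq:Q}
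\sum_{l=1}^{k-1}L_lQ_l=\frac{Q_k-Q_1}2.
\end{equation}
In particular, the numbers $\mathfrak p_k(l,j)$ sum to less than one. In the same way $\sum_{l=1}^{k-1}L_lD_l\le D_k/(40s)$. Since $\sum_{j=1}^n(1+1/s)^j\le2s(1+1/s)^n$, we obtain
\begin{equation}\label{eq:A}
\sum_{l=1}^{k-1}\sum_{j=1}^nL_lQ_lA_{l,j}\le\frac{Q_kA_{k,n}}{20}.
\end{equation}

\subsection{Error and cost estimates for MLP approximations}\label{sub:error}

Let $\pi_k$ be the law of $X^{K,\xi}_k$. For a random field $U$ put $\|U\|_k^2=\int\E[|U(x)|^2]\,\pi_k(dx)$. If $U$ is independent of $X$, then the Markov property gives
\begin{equation}\label{eq:flow}
\|x\mapsto U(X^{k,x}_l)\|_k=\|U\|_l.
\end{equation}

\begin{lemma}[Error estimate]\label{lem:error}
Assume Setting~\ref{set:scheme}. Then $\|v_k\|_k\le P_k$ and $\|V_{k,n}-v_k\|_k\le2^{-n}Q_k$ for all $1\le k\le K$, $n\in\N_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
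By \eqref{eq:norm} and \eqref{eq:flow}, the sum in the first line of \eqref{eq:scheme} has norm at most $1+L_0=Q_1$. Hence \eqref{eq:rep} gives $\|v_k\|_k\le P_1+\sum_{l=1}^{k-1}L_l\|v_l\|_l$, and $\|v_k\|_k\le P_k$ follows by induction. As $P_k\le Q_k$, this settles the case $n=0$.

For $n\ge1$ we use induction on $k$. Write $e_{l,j}=\|V_{l,j}-v_l\|_l$ and assume that $e_{l,j}\le2^{-j}Q_l$ for all $1\le l<k$ and all $j$. The events $\{\mathcal R=(l,j)\}$ are disjoint, so \eqref{eq:flow} and \eqref{eq:A} yield
\begin{align*}
\|Z_{k,n}\|_k^2&\le2Q_1^2+2\sum_{l,j}\frac{L_l^2(e_{l,j}+e_{l,j-1})^2}{\mathfrak p_k(l,j)}\\
&\le2Q_k^2+18Q_k\sum_{l,j}L_lQ_lA_{l,j}\le3Q_k^2A_{k,n}.
\end{align*}
Therefore $\int\operatorname{Var}[V_{k,n}(x)]\,\pi_k(dx)\le3Q_k^2A_{k,n}/M_{k,n}\le\frac34\,4^{-n}Q_k^2$.

In the expectation of \eqref{eq:scheme} the sum over $j$ telescopes. Also, $h_l(x,a)=f_l(x,0)$ whenever $L_l=0$. Thus, for $\pi_k$-almost all $x$,
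\[
\E[V_{k,n}(x)]=\E\big[f_0(X_0,g(X_0))\big]+\sum_{l=1}^{k-1}\E\big[h_l(X_l,V'_{l,n}(X_l))\big].
\]
Subtract \eqref{eq:rep} and use Jensen's inequality, \eqref{eq:flow}, and \eqref{eq:Q}. This gives
\[
\|\E[V_{k,n}]-v_k\|_k\le\sum_{l=1}^{k-1}L_le_{l,n}\le\tfrac12\,2^{-n}Q_k.
\]
Adding the squared bias and the variance gives $e_{k,n}^2\le4^{-n}Q_k^2$.
\end{proof}

\begin{lemma}[Cost estimate]\label{lem:cost}
Assume Setting~\ref{set:scheme}. Let $C_{k,n}$ be the expected number of evaluations of \eqref{eq:scheme}, including those in recursive calls, in one evaluation of $V_{k,n}$. Then $C_{k,n}\le8\cdot4^nA_{k,n}^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
We have $C_{k,0}=0$. Let $n\ge1$ and assume the claim for all $l<k$. Then $C_{l,j}+C_{l,j-1}\le10\cdot4^jA_{l,j}^2$, and \eqref{eq:A} shows that
\begin{align*}
C_{k,n}&=M_{k,n}\Big(1+\sum_{l,j}\mathfrak p_k(l,j)(C_{l,j}+C_{l,j-1})\Big)\\
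&\le5\cdot4^nA_{k,n}\big(1+\tfrac12A_{k,n}\big)\le8\cdot4^nA_{k,n}^2.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:upper}
Assume Setting~\ref{set:problem} and let $\varepsilon\in(0,\frac12]$, $r=P/\varepsilon$, $C=33\,r^2\Psi_L(1600\log r)^2$. Then
\begin{enumerate}[(i)]
\item there are $s$ and $n$, depending only on $L$ and $\varepsilon$, such that $V_{K,n}(\xi)$ has root mean square error at most $\varepsilon$ and $C_{K,n}\le C$, and
\item root mean square error at most $\sqrt3\,\varepsilon$ can be achieved with never more than $2\lceil2\log_2r\rceil C$ evaluations of \eqref{eq:scheme}.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $n=\lceil\log_2(Q_K/\varepsilon)\rceil$. Since $\pi_K$ is the point mass at $\xi$, Lemma~\ref{lem:error} gives the error bound. From $Q_K\le P^2$ we get $2^n\le2Q_K/\varepsilon\le r^2$, and so $(1+1/s)^n\le r^{3/s}$. Put $t=40s$. Then $D_K\le P\prod_{k=1}^{K-1}(1+t\lambda_k)$, and Lemma~\ref{lem:cost} gives
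\[
C_{K,n}\le32\,r^2\Big[r^{1600/t}\prod_{k=1}^{K-1}(1+t\lambda_k)\Big]^2.
\]
By \eqref{eq:Psibound}, the logarithmic derivative of the bracket in $t$ is at most $(1-1600/t^2)\log r$. The bracket is therefore nonincreasing on $(0,40]$, and its infimum over $t\ge40$ equals $\Psi_L(1600\log r)$. This proves (i).

For (ii) make up to $\lceil2\log_2r\rceil$ independent attempts to compute $V_{K,n}(\xi)$, and abort an attempt before it exceeds $2C$ evaluations. Return the first completed value, or $0$ if there is none. By Markov's inequality an attempt is completed with probability at least $\frac12$. Its mean square error given completion is thus at most $2\varepsilon^2$. All attempts fail with probability at most $r^{-2}$, and then the squared error is $|v_K(\xi)|^2\le P^2=r^2\varepsilon^2$.
\end{proof}

\section{Lower bounds for general approximations of iterated nested expectations}\label{sec:lower}

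We follow Bakhvalov's method \cite{Bakhvalov} and choose the input at random. The input is an array of signs at the leaves of a tree. Each inner node carries a hidden parameter, and the parameters of its children are drawn from a finite Cantor set with $m$ scales. A suitable Lipschitz function adds up a signal from all $m$ scales (Lemma~\ref{lem:signal}), whereas no factor $m$ appears in the information about the parent (Lemmas~\ref{lem:key} and~\ref{lem:fisher}). Each nesting therefore multiplies the cost by a factor proportional to $m^2$ (Proposition~\ref{prop:tree}). Lemma~\ref{lem:embed} transfers this to Setting~\ref{set:problem}.

Two known ideas enter. Priors with matching moments are a standard tool for nonsmooth functionals \cite{LNS}. The splitting of a fully adaptive algorithm into the contributions of single coins appears in the work of Lee and Valiant \cite{LV}.

\subsection{Distributions on Cantor sets}

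\begin{setting}\label{set:cantor}
Let $m\in\N$ and $\I=[-\frac13,\frac13]$. Let $\alpha_1,\dots,\alpha_m$ be independent with $\P(\alpha_j=0)=\frac12$ and $\P(\alpha_j=1)=\P(\alpha_j=-1)=\frac14$. Let $\mu$ be the law of $\sum_{j=1}^m4^{-j}\alpha_j\in\I$, and let
\[
\zeta_j=2|\alpha_j|-1,\qquad w=\sum_{j=1}^m4^{j-m-1}\zeta_j,\qquad\mu_\theta=(1+\theta w)\,\mu,\quad\theta\in\I.
\]
\end{setting}

Two digit strings which first differ at position $j$ give points at distance at least $4^{-j}-2\sum_{i>j}4^{-i}\ge4^{-j}/3$. Hence $\alpha_j$, $\zeta_j$, and $w$ are functions on the support of $\mu$. The $\zeta_j$ are independent symmetric signs under $\mu$, and $|w|\le\frac13$. So $\mu_\theta$ is a probability measure with $\mu\le\frac98\mu_\theta$.

\begin{lemma}\label{lem:signal}
Assume Setting~\ref{set:cantor}. Then there is a $1$-Lipschitz function $\psi\colon\R\to\R$ such that for all $\theta\in\I$
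\[
\int u\,\mu_\theta(du)=0\qquad\text{and}\qquad\int\psi\,d\mu_\theta=\int\psi\,d\mu+\frac{m4^{-m}}{32}\,\theta.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
The first identity holds because $\mu$ and $w$ are invariant under $u\mapsto-u$. On the support of $\mu$ let $\psi=\frac14\sum_j4^{-j}|\alpha_j|$. If two digit strings first differ at position $j$, then the values of $\psi$ differ by at most $4^{-j}/3$. So $\psi$ is $1$-Lipschitz on the support and extends to a $1$-Lipschitz function on $\R$. Finally, $\int|\alpha_i|\zeta_j\,d\mu$ equals $\frac12$ for $i=j$ and $0$ otherwise. Hence $\int\psi w\,d\mu=m4^{-m}/32$.
\end{proof}

\begin{lemma}\label{lem:key}
Assume Setting~\ref{set:cantor}. Let $p(u)=\gamma\prod_\nu(1+\beta_\nu u)$, $u\in\I$, be a finite, possibly empty, product with $\gamma>0$ and $\beta_\nu\in[-1,1]$. Let $\ell=\log p$ and $Y=(\ell')^2-\ell''$. Then
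\[
\Big(\int wp\,d\mu\Big)^2\le\frac{256}9\,16^{-m}\int p\,d\mu\int Yp\,d\mu.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We have $-\ell''(u)=\sum_\nu\beta_\nu^2(1+\beta_\nu u)^{-2}$ and $1+\beta_\nu u\in[\frac23,\frac43]$. Hence
\begin{equation}\label{eq:curv}
0\le-\ell''(u)\le-4\ell''(y)\le4Y(y)\qquad\text{for all }u,y\in\I.
\end{equation}
Fix $j$ and condition on all digits except $\alpha_j$. There remain three points $x-4^{-j}$, $x$, $x+4^{-j}$. The conditional expectation of $\zeta_jp$ is $\Delta/4$, where
\[
\Delta=p(x-4^{-j})-2p(x)+p(x+4^{-j}).
\]
Let $y$ maximize $p$ among the three points and put $t=4^{-j}\sqrt{Y(y)}$. We claim that
\begin{equation}\label{eq:Delta}
|\Delta|\le2\min\{1,16t^2\}\,p(y).
\end{equation}
The bound $|\Delta|\le2p(y)$ is clear, so assume $t\le\frac14$. On $[x-4^{-j},x+4^{-j}]$, \eqref{eq:curv} gives $|\ell'|\le(1+8t)\sqrt{Y(y)}\le3\sqrt{Y(y)}$, and the concavity of $\ell$ gives $p\le e^{2t}p(y)\le2p(y)$. The two terms in $p''=p\,((\ell')^2+\ell'')$ have opposite signs, so $|p''|\le18Y(y)p(y)$ on this interval. Thus $|\Delta|\le18t^2p(y)$, and \eqref{eq:Delta} follows.

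The point $y$ has conditional probability at least $\frac14$. Averaging \eqref{eq:Delta} over the other digits therefore gives
\[
\Big|\int\zeta_jp\,d\mu\Big|\le2\int\min\{1,16^{1-j}Y\}\,p\,d\mu.
\]
For $z\ge0$ we have $\sum_{j\ge1}\min\{4^j,z^24^{-j}\}\le\frac83z$, as one sees by splitting the sum at $4^j=z$. With $z=4\sqrt Y$ this yields
\[
\Big|\int wp\,d\mu\Big|\le2\cdot4^{-m-1}\int\sum_{j=1}^m\min\{4^j,16Y4^{-j}\}\,p\,d\mu\le\frac{16}3\,4^{-m}\int\sqrt Y\,p\,d\mu.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Fisher information estimates for decision trees}

Assume Setting~\ref{set:cantor} and let $N\in\N$. For $i\in\N$ and $\theta\in\I$ we define a law $\P^i_\theta$ on $\{-1,1\}^{N^i}$, with expectation $\E^i_\theta$. Under $\P^1_\theta$ the $N$ signs are independent with mean $\theta$. An array of length $N^{i+1}$ is written as $y=(y^1,\dots,y^N)$, with consecutive subarrays of length $N^i$, and
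\[
\P^{i+1}_\theta=\Big(\int\P^i_u\,\mu_\theta(du)\Big)^{\otimes N}.
\]

A \emph{decision tree} reads distinct entries of $y$ one at a time. The next entry and the decision to stop are deterministic functions of the values read so far. Its \emph{transcript} $\tau$ is the partial assignment of signs found when it stops, and $|\tau|$ is the number of entries read. A possible transcript $\tau$ occurs if and only if $y$ agrees with $\tau$.

For any partial assignment let $p_\tau(\theta)=\P^i_\theta(y\text{ agrees with }\tau)>0$. The Fisher information of a decision tree is
\begin{equation}\label{eq:fisher}
I(\theta)=\sum_\tau p_\tau(\theta)\big((\log p_\tau)'(\theta)\big)^2=-\sum_\tau p_\tau(\theta)(\log p_\tau)''(\theta).
\end{equation}
The sums run over its possible transcripts. They agree because $\sum_\tau p_\tau=1$.

\begin{lemma}\label{lem:fisher}
Assume Setting~\ref{set:cantor}, let $i,N\in\N$, and let $J_i=\frac94(81\cdot16^{-m})^{i-1}$. Then every decision tree on $\{-1,1\}^{N^i}$ satisfies $I(\theta)\le J_i\,\E^i_\theta[|\tau|]$ for all $\theta\in\I$.
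\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fisher}]
We use induction on $i$, and we show along the way that every $p_\tau$ has the product form of Lemma~\ref{lem:key}. For $i=1$ we have $p_\tau(\theta)=2^{-|\tau|}\prod_\nu(1+y_\nu\theta)$, with the product over the entries in $\tau$. So $-(\log p_\tau)''\le\frac94|\tau|$, and the claim follows from \eqref{eq:fisher}.

Assume the claims for $i$. For a partial assignment $\upsilon$ of an array of length $N^i$ put
\[
\gamma_\upsilon=\int p_\upsilon\,d\mu,\qquad\beta_\upsilon=\frac1{\gamma_\upsilon}\int wp_\upsilon\,d\mu\in[-\tfrac13,\tfrac13].
\]
A partial assignment $\tau=(\tau^1,\dots,\tau^N)$ of an array of length $N^{i+1}$ then satisfies $p_\tau(\theta)=\prod_{\nu=1}^N\gamma_{\tau^\nu}(1+\beta_{\tau^\nu}\theta)$. This is the product form, and \eqref{eq:fisher} gives
\begin{equation}\label{eq:split}
I(\theta)=\sum_{\nu=1}^N\E^{i+1}_\theta\bigg[\frac{\beta_{\tau^\nu}^2}{(1+\beta_{\tau^\nu}\theta)^2}\bigg].
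\end{equation}

Fix $\nu$ and condition on all subarrays other than $y^\nu$. By independence, $y^\nu$ still has the law $\int\P^i_u\,\mu_\theta(du)$. The given tree now acts as a decision tree on $y^\nu$ with transcript $\tau^\nu$. Let $\upsilon$ run over the possible transcripts of this tree and let $\tilde I$ be its Fisher information. Let $Y_\upsilon$ be the function which Lemma~\ref{lem:key} associates with $p_\upsilon$. By \eqref{eq:fisher}, $\sum_\upsilon Y_\upsilon p_\upsilon=2\tilde I$.

The transcript $\upsilon$ has conditional probability $\gamma_\upsilon(1+\beta_\upsilon\theta)$. By Lemma~\ref{lem:key}, the induction hypothesis, and $\mu\le\frac98\mu_\theta$, the conditional expectation of the $\nu$-th term in \eqref{eq:split} is therefore
\begin{align*}
\sum_\upsilon\frac{\gamma_\upsilon\beta_\upsilon^2}{1+\beta_\upsilon\theta}
&\le\frac98\cdot\frac{256}9\,16^{-m}\int\sum_\upsilon Y_\upsilon p_\upsilon\,d\mu
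=64\cdot16^{-m}\int\tilde I\,d\mu\\
&\le72\cdot16^{-m}J_i\int\sum_\upsilon|\upsilon|\,p_\upsilon\,d\mu_\theta.
\end{align*}
The last integral is the conditional expectation of $|\tau^\nu|$. Taking expectations and summing over $\nu$ gives $I(\theta)\le J_{i+1}\E^{i+1}_\theta[|\tau|]$.
\end{proof}

\subsection{Lower bounds for nested averages}

\begin{prop}\label{prop:tree}
Let $m,N\in\N$, $q\in\N_0$, $\sigma_1,\dots,\sigma_q\in(0,\frac12]$, and $\eta>0$ satisfy $\sqrt N\ge(q+1)/\eta$ and
\begin{equation}\label{eq:range}
\prod_{i=1}^q\frac{\sigma_im4^{-m}}{64}\ge12\eta.
\end{equation}
Then there are nondecreasing $1$-Lipschitz functions $H_1,\dots,H_q\colon\R\to\R$ with $H_i(0)=0$ for which the following holds. Let $F_i=\id-\sigma_iH_i$ and define $S_i\colon\{-1,1\}^{N^i}\to\R$ by
\[
S_1(y)=\frac1N\sum_{\nu=1}^Ny_\nu,\qquad S_{i+1}(y)=\frac1N\sum_{\nu=1}^NF_i(S_i(y^\nu)).
\]
If a randomized decision tree approximates $S_{q+1}(y)$ with root mean square error at most $\eta$ for every $y$, then for some $y$ the expected number of entries it reads is at least
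\[
\frac1{36\eta^2}\prod_{i=1}^q\Big(\frac{\sigma_im}{576}\Big)^2.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $\psi$ be as in Lemma~\ref{lem:signal}, and let $R_i=\prod_{j<i}(\sigma_jm4^{-m}/64)\le1$ and $b_1=0$. Given $b_i$, put
\[
H_i(a)=\frac12\Big[a-R_i\psi\Big(\frac{a-b_i}{R_i}\Big)+R_i\psi\Big(\frac{-b_i}{R_i}\Big)\Big],\qquad b_{i+1}=\int F_i(b_i+R_iu)\,\mu(du).
\]
Then $H_i$ has the stated properties, and $F_i$ is $1$-Lipschitz. Lemma~\ref{lem:signal} gives
\begin{equation}\label{eq:affine}
\int F_i(b_i+R_iu)\,\mu_\theta(du)=b_{i+1}+R_{i+1}\theta.
\end{equation}
We claim that for all $\theta\in\I$ and $1\le i\le q+1$
\begin{equation}\label{eq:lln}
\|S_i-b_i-R_i\theta\|_{L^2(\P^i_\theta)}\le i/\sqrt N.
\end{equation}
This is clear for $i=1$. For the step to $i+1$, generate $y$ by drawing independent $u_1,\dots,u_N$ from $\mu_\theta$ and then $y^\nu$ from $\P^i_{u_\nu}$. Replacing every $S_i(y^\nu)$ by $b_i+R_iu_\nu$ changes $S_{i+1}$ by at most $i/\sqrt N$ in $L^2$. What remains is a mean of $N$ independent variables with expectation \eqref{eq:affine} and variance at most one. This proves \eqref{eq:lln}.

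We conclude with a Cram\'er--Rao argument. Suppose that a randomized decision tree has error at most $\eta$ and reads at most $C$ entries in expectation, for every $y$. Subtract $b_{q+1}$ from its output, divide by $R_{q+1}$, and call the result $\hat\theta$. Let $\delta=2\eta/R_{q+1}$, so that $\delta\le\frac16$ by \eqref{eq:range}. If $y$ has the law $\P^{q+1}_\theta$, then \eqref{eq:lln} shows that $\hat\theta-\theta$ has $L^2$-norm at most $\delta$.

For a fixed seed, $\hat\theta$ is a function of the transcript. Since $\sum_\tau p_\tau'=0$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:fisher} give
\[
\frac d{d\theta}\E^{q+1}_\theta[\hat\theta]=\sum_\tau(\hat\theta(\tau)-\theta)p_\tau'(\theta)\le\Big(\E^{q+1}_\theta[(\hat\theta-\theta)^2]\;J_{q+1}\,\E^{q+1}_\theta[|\tau|]\Big)^{1/2}.
\]
Integrate over $\theta\in\I$ and over the seed, and use the Cauchy--Schwarz inequality in the seed. This yields $\frac13\le\frac23-2\delta\le\frac23\delta\sqrt{J_{q+1}C}$. Hence
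\[
C\ge\frac1{4\delta^2J_{q+1}}=\frac{R_{q+1}^2}{16\eta^2J_{q+1}}=\frac1{36\eta^2}\prod_{i=1}^q\Big(\frac{\sigma_im}{576}\Big)^2.\qedhere
\]
\end{proof}

\subsection{Lower bounds for nested expectations}

A single constant $L_k$ may be too small to accommodate a map $F_i$. We therefore spread each $F_i$ over a block of consecutive time steps.

\begin{lemma}\label{lem:embed}
Let $K,m\in\N$, $L\in[0,\infty)^K$, $\varepsilon>0$, $r=P/\varepsilon$, and $q\in\N_0$. Let $1=k_1<\dots<k_{q+1}\le K$ be integers, and for $1\le i\le q$ let $B_i=\{k_i,\dots,k_{i+1}-1\}$ and $\sigma_i=\min\{\frac12,\sum_{k\in B_i}\lambda_k\}$. Assume \eqref{eq:range} with $\eta=1/r$. Then
\[
\comp(L,\varepsilon)\ge\frac{r^2}{36}\prod_{i=1}^q\Big(\frac{\sigma_im}{576}\Big)^2.
\]
This holds already for $d=1$, a random walk $X$, smooth $g$ with $|g|\le1$, and functions $f_k$ which do not depend on $x$ and vanish at $a=0$.
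\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Take $N$, $H_i$, and $F_i$ from Proposition~\ref{prop:tree}. For a fixed block $B_i$ choose $0=t_{k_i}\le\dots\le t_{k_{i+1}}=\sigma_i$ with $t_{k+1}-t_k\le\lambda_k$. For $t\in[0,\frac12]$ the map $G_t=\id-tH_i$ has difference quotients in $[\frac12,1]$, so it is a bijection of $\R$. For $k\in B_i$ let
\[
\tilde f_k=G_{t_{k+1}}\circ G_{t_k}^{-1}=\id-(t_{k+1}-t_k)\,H_i\circ G_{t_k}^{-1}.
\]
The composition of these maps over $B_i$ is $F_i$. For $k$ outside the blocks let $\tilde f_k=\id$.

Every $\tilde f_k$ vanishes at $0$ and has difference quotients in $[1-2\lambda_k,1]$. Hence $f_k(x,a)=P_{k+1}\tilde f_k(a/P_k)$ has difference quotients in $[1-L_k,1+L_k]$, as Setting~\ref{set:problem} requires.

Let $\xi=0$ and $X^{k,x}_l=X^{k,x}_{l+1}+W_l$. For $1\le i\le q+1$ let $W_{k_i-1}$ be uniform on $\{0,N^{i-1},\dots,(N-1)N^{i-1}\}$, and let all other $W_k$ be zero. Fix a smooth $\chi\colon\R\to[0,1]$ with support in $(-\frac12,\frac12)$ and $\chi(0)=1$. For $y\in\{-1,1\}^{N^{q+1}}$ let $g(x)=\sum_{n=1}^{N^{q+1}}y_n\chi(x-n+1)$. Then \eqref{eq:norm} holds, and $\tilde v_k=v_k/P_k$ satisfies
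\[
\tilde v_1(x)=\frac1N\sum_{\nu=0}^{N-1}g(x+\nu),\qquad\tilde v_{k_{i+1}}(x)=\frac1N\sum_{\nu=0}^{N-1}F_i\big(\tilde v_{k_i}(x+\nu N^i)\big),
\]
and $\tilde v_K=\tilde v_{k_{q+1}}$. Thus $v_K(0)=P\,S_{q+1}(y)$.

An evaluation of $g$ can be carried out by reading at most one entry of $y$. An algorithm for $v_K(0)$ with error $\varepsilon$ and finite expected cost therefore yields a randomized decision tree for $S_{q+1}$ with error $1/r$ and no larger cost. Proposition~\ref{prop:tree} gives the claim.
\end{proof}

\section{Complexity analysis for iterated nested expectations}\label{sec:complexity}

In Subsection~\ref{sub:main} we choose the blocks in Lemma~\ref{lem:embed} so that the lower bound matches Proposition~\ref{prop:upper}. This gives Theorem~\ref{thm:main}, from which Theorem~\ref{thm:intro} and Corollary~\ref{cor:regimes} follow. Subsection~\ref{sub:heat} treats the Brownian example of \cite{BJK}.

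\subsection{Matching upper and lower complexity bounds}\label{sub:main}

\begin{theorem}\label{thm:main}
Let $K\in\N$, $L\in[0,\infty)^K$, $\varepsilon\in(0,\frac1{12}]$, $r=\varepsilon^{-1}\prod_{k=0}^{K-1}(1+L_k)$, and let $\Psi_L$ be given by \eqref{eq:Psi}. Then
\[
2^{-17}\,r^2\,\Psi_L(2^{-36}\log r)^2\le\comp(L,\varepsilon)\le33\,r^2\,\Psi_L(1600\log r)^2.
\]
The upper bound is attained by the scheme in Setting~\ref{set:scheme}. The lower bound holds for the one-dimensional problems in Lemma~\ref{lem:embed}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}(i). If $\lambda_k=0$ for all $k\ge1$, then $\Psi_L=1$, and the lower bound follows from Lemma~\ref{lem:embed} with $q=0$. Otherwise let
\[
z=2^{-18}\log r,\qquad\omega(t)=\sum_{k=1}^{K-1}\min\{1,t\lambda_k\}.
\]
The function $t\mapsto t\,\omega(t)$ increases continuously and strictly from $0$ to $\infty$. Let $t_*$ solve $t_*\omega(t_*)=z$ and put $t=\max\{t_*,1\}$.

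\emph{Choice of the blocks.} Go through $k=1,\dots,K-1$ and close a block as soon as the sum of $\min\{1,t\lambda_k\}$ over it reaches $1$. Let $q_*$ be the number of closed blocks. Each of them has a sum in $[1,2)$, and the remainder has a sum below $1$. So $q_*\le\omega(t)<2q_*+1$. An index with $t\lambda_k\ge1$ closes its block. Hence each block contains at most one such index, and the remainder contains none.

If $t_*\ge1$, let $q=q_*$. If $t_*<1$, then $\omega(1)>z$, and we keep only the first $q=\lfloor z/2\rfloor\le q_*$ blocks. In both cases $qt\le z$.

\emph{Application of Lemma~\ref{lem:embed}.} Let $m=\lfloor2^{16}t\rfloor\ge1152e^4t$ and let $\sigma_i$ be as in that lemma. Both $t$ and $t\sum_{k\in B_i}\lambda_k$ are at least $\max\{1,\max_{k\in B_i}t\lambda_k\}$. Therefore
\begin{equation}\label{eq:gain}
\frac{\sigma_im}{576}\ge2e^4t\sigma_i\ge e^4\prod_{k\in B_i}\max\{1,t\lambda_k\}.
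\end{equation}
If $q=0$, then \eqref{eq:range} holds with $\eta=1/r$ because $r\ge12$. If $q\ge1$, then $z\ge1$ and so $r\ge144$. By \eqref{eq:gain}, the left side of \eqref{eq:range} is then at least $4^{-mq}\ge\exp(-2^{17}z)=r^{-1/2}\ge12/r$. Lemma~\ref{lem:embed} thus gives $\comp(L,\varepsilon)\ge r^2\Gamma^2/36$, where $\Gamma=\prod_{i=1}^q(\sigma_im/576)$.

\emph{Comparison of $\Gamma$ with $\Psi_L$.} Suppose first that $t_*\ge1$. We use $z/t=\omega(t)$, the inequality $1+x\le e^{\min\{1,x\}}\max\{1,x\}$ for $x\ge0$, and \eqref{eq:gain}. They give
\[
\Psi_L(2^{-36}\log r)\le\Psi_L(z)\le e^{2\omega(t)}\prod_{k=1}^{K-1}\max\{1,t\lambda_k\}\le e^2\,\Gamma.
\]
If $t_*<1$, then \eqref{eq:Psibound} and \eqref{eq:gain} give $\Psi_L(2^{-36}\log r)\le e^{2z}\le e^{4q+4}\le e^4\,\Gamma$. Since $36e^8<2^{17}$, the lower bound follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
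If $\sum_kL_k\le c$, then $P\le e^c$, and $\Psi_L(z)\le\exp(2\sqrt{cz})$ by \eqref{eq:Psibound}. This gives the upper bound.

For the lower bound take $L_k=c/K$ and let $K\to\infty$. Then $P/\varepsilon\to r$, and $z_K=2^{-36}\log(P/\varepsilon)$ tends to $z=2^{-36}\log r$. We have
\[
\log\Psi_L(z_K)=\inf_{t>0}\Big[\frac{z_K}t+(K-1)\log\Big(1+\frac{tc}{K+c}\Big)\Big].
\]
The second term is increasing in $t$ and tends to $ct$ uniformly on bounded sets. Hence $\liminf_K\log\Psi_L(z_K)\ge\inf_{t>0}(z/t+ct)=2\sqrt{cz}$. Theorem~\ref{thm:main} now gives the lower bound.
\end{proof}

The hypothesis in \cite[Theorem~4.1]{BJK} reads $L_l\le c\,\P(\mathcal R_k=l)$ for $l<k$, where $\mathcal R_k$ is a random index in $\{0,\dots,k-1\}$. Summing over $l$ with $k=K$ gives $\sum_lL_l\le c$, so our upper bound covers all problems treated there. For $L_l=c/K$ the hypothesis holds with uniformly distributed $\mathcal R_k$, so our hard problems belong to their class.

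\begin{cor}\label{cor:regimes}
\begin{enumerate}[(i)]
\item Let $K\in\N$ and $L\in(0,\infty)^K$. Then there are $a,b>0$ such that for all $\varepsilon\in(0,\frac1{12}]$
\[
a\,\varepsilon^{-2}\log^{2K-2}(1/\varepsilon)\le\comp(L,\varepsilon)\le b\,\varepsilon^{-2}\log^{2K-2}(1/\varepsilon).
\]
\item Let $L^K\in[0,\infty)^K$, $K\in\N$. Then $\comp(L^K,\varepsilon)$ is bounded by a polynomial in $K$ and $1/\varepsilon$ if and only if $\prod_{k=0}^{K-1}(1+L^K_k)$ is bounded by a polynomial in $K$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
The inequality $e^{z/t}\ge(z/t)^{K-1}/(K-1)!$ and the choice $t=z$ in \eqref{eq:Psi} show that
\[
\frac{\lambda_1\cdots\lambda_{K-1}}{(K-1)!}\,z^{K-1}\le\Psi_L(z)\le e\,(1+z)^{K-1}.
\]
So (i) follows from Theorem~\ref{thm:main}. That theorem and \eqref{eq:Psibound} also give $2^{-17}r^2\le\comp(L,\varepsilon)\le33\,r^{162}$ for all $L$ and $\varepsilon\le\frac1{12}$, which proves (ii).
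\end{proof}

\subsection{Application to semilinear heat equations}\label{sub:heat}

The last result concerns the exponential Euler recursion of \cite[Theorem~1.1 and Corollary~4.4]{BJK}, for which the bound there is $O(d\,\varepsilon^{-2-\delta})$.

\begin{cor}\label{cor:heat}
Let $\Lambda,T>0$. Consider $d,K\in\N$, $\xi\in\R^d$, a grid $0=t_0<\dots<t_K=T$, a standard Brownian motion $B$ in $\R^d$, a $\Lambda$-Lipschitz function $f\colon\R\to\R$, and $g\in C(\R^d,\R)$. Assume that $\|g(x+B_T)\|_{L^2}<\infty$ for all $x$ and that $\|g(\xi+B_T)\|_{L^2}+T|f(0)|\le1$. Let $v_0=g$ and
\[
v_k(x)=\E\big[v_{k-1}(x+B_{t_k-t_{k-1}})+(t_k-t_{k-1})f\big(v_{k-1}(x+B_{t_k-t_{k-1}})\big)\big].
\]
\begin{enumerate}[(i)]
\item Let $\varepsilon\in(0,\frac12]$ and $r=e^{\Lambda T}/\varepsilon$. Then the scheme in Setting~\ref{set:scheme} approximates $v_K(\xi)$ with root mean square error at most $\varepsilon$ from an expected number of at most $66\,d\,r^2\exp(160\sqrt{\Lambda T\log r})$ scalar normal random variables.
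\item Let $d=1$, $K=2$, $\xi=0$. Then there is $a=a(\Lambda,T)>0$ such that for all small $\varepsilon$ there are $f$ and $t_1$ for which every algorithm with root mean square error at most $\varepsilon$ needs, for some $g$, at least $a\,\varepsilon^{-2}\log^2(1/\varepsilon)$ evaluations of $g$ in expectation.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
For $0<t\le T$ the density of $B_t$ is bounded by a multiple of that of $B_T$. So Setting~\ref{set:problem} holds with $f_k(x,a)=a+(t_{k+1}-t_k)f(a)$ and $\sum_kL_k=\Lambda T$. As $f_k$ does not depend on $x$, an evaluation of \eqref{eq:scheme} needs the path at no more than two times, that is, at most $2d$ normal variables. Item (i) now follows from Proposition~\ref{prop:upper} and \eqref{eq:Psibound}.

For (ii) apply Proposition~\ref{prop:tree} with $q=1$, $\sigma_1=\min\{\frac12,\Lambda T\}$, $\eta=2\varepsilon$, $N=\lceil\varepsilon^{-2}\rceil$, and $m=\lfloor\frac12\log_4(1/\varepsilon)\rfloor$. Condition \eqref{eq:range} holds for small $\varepsilon$. Let $f=-\sigma_1H_1/T$, so that $f(0)=0$ and $\id+Tf=F_1$.

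Split $\R$ into intervals $E_1,\dots,E_N$ with $\P(B_T\in E_\nu)=1/N$. For $\varrho>0$ and $y\in\{-1,1\}^{N^2}$ let $g_y(x)=y^\nu_n$ if $x\in E_\nu$ and $\lfloor x/\varrho\rfloor\equiv n\pmod N$. Consider the recursion with $v_0=g_y$. As $\varrho\to0$, averaging of periodic functions against the Gaussian density gives
\[
v_1(x)\to\sum_{\nu=1}^N\P(x+B_{t_1}\in E_\nu)\,\frac1N\sum_{n=1}^N\big(y^\nu_n+t_1f(y^\nu_n)\big).
\]
As $t_1\to0$, the right side tends to $S_1(y^\nu)$ in the interior of $E_\nu$. By dominated convergence, $v_2(0)$ tends to $S_2(y)$ in this iterated limit. There are finitely many $y$, so we can fix $t_1$ and $\varrho$ with $|v_2(0)-S_2(y)|\le\varepsilon/2$ for all $y$.

The possible jump points of $g_y$ form a locally finite set which does not depend on $y$. Choose a continuous $\chi\colon\R\to[0,1]$ which vanishes on this set and satisfies $e^{\Lambda T}\E[1-\chi(B_T)]\le\varepsilon/2$. Replacing $g_y$ by the continuous function $\chi g_y$ changes $v_2(0)$ by at most $\varepsilon/2$. Each value of $\chi g_y$ depends on one entry of $y$. An algorithm with error $\varepsilon$ therefore approximates $S_2$ with error $2\varepsilon$, and Proposition~\ref{prop:tree} proves (ii).
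\end{proof}

\end{document}
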